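# A CRITERION FOR THE CALDERÓN PROPERTY OF COUPLES OF FUNCTION LATTICES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *We study when interpolation of linear operators between two couples of Banach function lattices is equivalent to monotonicity with respect to the $K$-functional. A single inequality for disjoint functions is necessary for all lattices with the Fatou property. It is sufficient for a large class, which includes all superreflexive lattices. In this class, positive, linear, quasilinear and Lipschitz operators give the same Calderón couples. As applications, we classify the Calderón couples of Orlicz spaces and settle the case of arbitrary rearrangement invariant Banach spaces with extreme spaces $L^\infty$.*

## § 0. Introduction

Let $\bar X=(X_0,X_1)$ and $\bar Y=(Y_0,Y_1)$ be two couples of Banach function lattices. If a linear operator $T$ is a contraction from $X_i$ into $Y_i$ for $i=0,1$, then $g=Tf$ satisfies
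$$K(t,g;\bar Y)\le K(t,f;\bar X)\qquad\text{for all }t>0.\tag{$\mathcal M$}$$
The pair $(\bar X,\bar Y)$ has the *Calderón property* if, conversely, $(\mathcal M)$ implies that $g=Tf$ for some linear operator bounded from $X_i$ into $Y_i$, $i=0,1$. When $\bar X=\bar Y$ one speaks of a *Calderón couple*. All the interpolation spaces of such a couple are given by the $K$-method **[6]**, so it is a basic problem to recognize these couples.

The first example, $(L^1,L^\infty)$, is due to Calderón **[7]** and Mityagin **[14]**. Lorentz and Shimogaki **[13]** added $(L^p,L^\infty)$, and Sparr **[17]** all couples of weighted $L^p$ spaces. Ovchinnikov **[15]** showed that a couple of rearrangement invariant (r.i.) spaces can fail the property. Bastero and Ruiz **[4]** considered operators from $(X,L^\infty)$ into $(Y,L^\infty)$, where $X$ and $Y$ are r.i. with equivalent fundamental functions. They proved that interpolation and monotonicity agree when $1/\phi_Y\in Y$, and they compared linear, quasilinear and Lipschitz operators. Their paper is our starting point.

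For general lattices, Cwikel **[8]** found a sufficient condition, relative decomposability. Cwikel, Nilsson and Schechtman **[9]** showed that it is essentially necessary if the Calderón property is required for *every* choice of weights; see also **[2]**. For one given couple it is far from necessary.

The closest work to ours is Kalton's **[11]**. He posed the problem of characterizing the Calderón couples of r.i. spaces. By means of shift properties of dyadic step functions, he solved it for $(X,L^\infty)$ and for spaces separated by their Boyd indices or by concavity and convexity conditions. His results on Orlicz spaces leave open the pairs with the same indices. Tikhomirov extended the method to the couples $(X,X(w))$ (see **[1**, Theorem 3.1**]**). This method computes the $K$-functional by cutting along a fixed increasing family of sets, and a general couple has no such family.

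Our purpose is to give a criterion that needs no separation or symmetry. Say that a function *lives on* $[a,b]$ if its $K$-functional is, up to a factor 2, linear before $a$ and constant after $b$. The criterion, called $(\mathcal D)$ below, is
$$\sum_n\ \sup_{s>0}\frac{K(s,x_n;X_0,X_1)\,K(s,h_n;Y_1',Y_0')}{s}\le C\,\Big\|\sum_n x_n\Big\|_{X_i}\Big\|\sum_n h_n\Big\|_{Y_i'},\qquad i=0,1,$$
for disjoint $x_n$ and disjoint $h_n$ living on separated intervals $[a_n,b_n]$. We prove that it is always necessary, even if quasilinear or Lipschitz operators are allowed. We prove that it is sufficient, and yields positive operators, for all superreflexive lattices and for several nonreflexive classes (Theorem 1). In particular, Kalton's problem is solved for all superreflexive r.i. spaces. We do not know whether $(\mathcal D)$ is sufficient for every couple of lattices.

The criterion takes an explicit form in two cases. One is the setting of **[4]**, for arbitrary r.i. Banach spaces (Theorem 2). The other is that of Orlicz spaces, with no $\Delta_2$ condition and no assumption on the indices (Theorem 3). We also answer, for superreflexive lattices, the question on $p$-convexification studied by Avni and Cwikel **[3]**.

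Section 1 contains the definitions and the general theorem. Section 2 contains the applications.

## § 1. General results

A *lattice* is a Banach space $X$ of real measurable functions on a $\sigma$-finite measure space such that:

**i)** if $|z|\le|x|$ and $x\in X$, then $z\in X$ and $\|z\|\le\|x\|$;

**ii)** if $0\le x_n\uparrow x$ and $\sup\|x_n\|<\infty$, then $x\in X$ and $\|x\|=\sup\|x_n\|$ (Fatou property);

**iii)** $X$ contains a strictly positive function.

We put $\|x\|_X=\infty$ for $x\notin X$. The associate space $X'$ is a lattice and $X''=X$ isometrically (see **[5]**, **[12]**). A *couple* consists of two lattices on the same measure space, and
$$K(t,x;\bar X)=\inf\{\|u\|_{X_0}+t\|v\|_{X_1}:x=u+v\}.$$
The *dual couple* of $\bar Y$ is $\bar Y^\dagger=(Y_1',Y_0')$. We omit the couple from the notation: $f,x,z$ refer to $\bar X$, while $g,y$ refer to $\bar Y$ and $h$ to $\bar Y^\dagger$.

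We recall some standard facts. By Komlós' theorem and ii), the infimum defining $K$ is attained, with $0\le u,v\le x$ if $x\ge0$, and the norm $K(t,\cdot)$ has the Fatou property. Hence
$$K(s,x)=\sup\Big\{\int|x|\psi:\ \|\psi\|_s\le1\Big\},\qquad \|\psi\|_s:=\max\big(\|\psi\|_{X_0'},\,s^{-1}\|\psi\|_{X_1'}\big).\tag{1.1}$$
In particular, $K(t,x)\uparrow\|x\|_{X_0}$ as $t\uparrow\infty$ and $K(t,x)/t\uparrow\|x\|_{X_1}$ as $t\downarrow0$. For $\bar Y^\dagger$, (1.1) reads
$$s^{-1}K(s,h)=\sup\Big\{\int|h|y:\ \|y\|_{Y_0}\le1,\ s\|y\|_{Y_1}\le1\Big\}.\tag{1.2}$$
If $x=u+v$ is optimal at $t$, the set $A=\{|u|\ge|v|\}$ satisfies
$$\|x\chi_A\|_{X_0}\le2K(t,x),\qquad t\|x\chi_{A^c}\|_{X_1}\le2K(t,x).\tag{1.3}$$

Write $P_s(x,h)=K(s,x)K(s,h)/s$ and $P(x,h)=\sup_{s>0}P_s(x,h)$. Clearly
$$P(x,h)\le\|x\|_{X_i}\|h\|_{Y_i'},\qquad i=0,1.\tag{1.4}$$

A function $x\in X_0+X_1$ *lives on* $[a,b]\subset[0,\infty]$ if
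$$a\|x\|_{X_1}\le2K(a,x)\qquad\text{and}\qquad\|x\|_{X_0}\le2K(b,x).$$
The first condition is dropped if $a=0$, and the second if $b=\infty$. A function living on an interval lives on every larger one. The same definition applies to $\bar Y^\dagger$.

We say that $(\bar X,\bar Y)$ *satisfies* $(\mathcal D)$ if there is a constant $C$ such that
$$\sum_{n=1}^NP(x_n,h_n)\le C\,\Big\|\sum_{n=1}^Nx_n\Big\|_{X_i}\Big\|\sum_{n=1}^Nh_n\Big\|_{Y_i'},\qquad i=0,1,\tag{$\mathcal D$}$$
whenever the $x_n$ are disjoint, the $h_n$ are disjoint, and $x_n,h_n$ both live on $[a_n,b_n]\subset(0,\infty)$, where $2b_n\le a_{n+1}$.

We consider the following maps $T:X_0+X_1\to Y_0+Y_1$, where $L$ and $\kappa\ge1$ are constants and $i=0,1$:

- *linear* maps with $\|Tx\|_{Y_i}\le L\|x\|_{X_i}$;
- *quasilinear* maps, which satisfy the same bound together with $|T(\lambda x)|=|\lambda||Tx|$ and $|T(x+z)|\le\kappa(|Tx|+|Tz|)$;
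- *Lipschitz* maps, which satisfy $T0=0$ and $\|Tx-Tz\|_{Y_i}\le L\|x-z\|_{X_i}$.

The pair $(\bar X,\bar Y)$ has the *linear*, *quasilinear* or *Lipschitz Calderón property* if $(\mathcal M)$ implies $g=Tf$ for a map of that kind. The constants may depend on $f$ and $g$. It has the *positive Calderón property* if, for $f,g\ge0$, the map can be taken linear and positive, with $L$ independent of $f$ and $g$. The last property implies the other three.

We begin with necessity. Gliding hump arguments and averaging over signs are used for a similar purpose in **[11**, Theorem 4.2**]**.

**Proposition 1.** *Let $\bar X$ and $\bar Y$ be arbitrary couples. If $(\bar X,\bar Y)$ has the linear, quasilinear or Lipschitz Calderón property, then it satisfies $(\mathcal D)$.*

*Proof.-* It suffices to consider nonzero $x_n,h_n\ge0$. Call the best constant in $(\mathcal D)$ for a given family its *ratio*. A single term has ratio at most 1. If a family is split into subfamilies, its ratio is at most the sum of theirs.

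Suppose that the ratios are unbounded. For fixed $R$, only a bounded number of the intervals of a family meet $[1/R,R]$. Remove them, separate the intervals on the left from those on the right, and split the indices into residue classes. This gives families with arbitrarily large ratios and gaps $a_{n+1}/b_n$, lying in $(0,1/R)$ or in $(R,\infty)$.

We can therefore choose families $\mathcal F_1,\mathcal F_2,\dots$, with ratios tending to infinity, that move monotonically to $\infty$ or to $0$. List all their terms in increasing order of the intervals, with indices in $\mathbb N$ or in $-\mathbb N$. We may arrange that
$$\varepsilon_n:=4(b_n/a_{n+1})^{1/2}\le\tfrac12,\qquad\varepsilon_n\to0\quad(|n|\to\infty).$$

Take positive multiples $\tilde x_n,\tilde h_n$ of $x_n,h_n$ with $P(\tilde x_n,\tilde h_n)=1$. Since they live on $[a_n,b_n]$,
$$\|\tilde x_n\|_{X_0}\|\tilde h_n\|_{Y_1'}\le4b_n,\qquad\|\tilde x_n\|_{X_1}\|\tilde h_n\|_{Y_0'}\le4/a_n.$$
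We are still free to multiply $\tilde x_n$ and divide $\tilde h_n$ by the same number. Doing so successively, we obtain
$$\|\tilde x_n\|_{X_0}\|\tilde h_{n+1}\|_{Y_0'}\le\varepsilon_n,\qquad\|\tilde x_{n+1}\|_{X_1}\|\tilde h_n\|_{Y_1'}\le\varepsilon_n,$$
because the product of the two left sides is at most $\varepsilon_n^2$. By (1.4), $\|\tilde x_n\|_{X_0}\le\frac12\|\tilde x_{n+1}\|_{X_0}$ and $\|\tilde x_{n+1}\|_{X_1}\le\frac12\|\tilde x_n\|_{X_1}$. So $f=\sum\tilde x_n$ belongs to $X_0+X_1$. With $u_n=\sum_{m<n}\tilde x_m$ and $v_n=\sum_{m>n}\tilde x_m$, we have
$$\delta_n:=\|u_n\|_{X_0}\|\tilde h_n\|_{Y_0'}+\|v_n\|_{X_1}\|\tilde h_n\|_{Y_1'}\le2\varepsilon_{n-1}+2\varepsilon_n\to0.$$

Choose $s$ with $P_s(\tilde x_n,\tilde h_n)>\frac12$. By (1.2) there is $g_n\ge0$ with $\int g_n\tilde h_n\ge\frac12$ and
$$K(t,g_n)\le\min(1,t/s)K(s,\tilde x_n)\le K(t,\tilde x_n),\qquad t>0.$$
If $b_n\le t$, then $\|\tilde x_n\|_{X_0}\le2K(t,f)$. If $a_n\ge t$, then $t\|\tilde x_n\|_{X_1}\le2K(t,f)$. At most one index is of neither kind. Summing two geometric series gives $\sum_nK(t,\tilde x_n)\le9K(t,f)$. Hence $g=\frac19\sum g_n$ satisfies $(\mathcal M)$, and $\int g\tilde h_n\ge\frac1{18}$. Let $Tf=g$.

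Fix a family $\mathcal F_j$ with $j$ large. For a choice of signs $e=(e_n)$, put $x_e=\sum e_nx_n$ and $h_e=\sum e_nh_n$. These sums, and those below, run over $\mathcal F_j$.

Suppose that $T$ is quasilinear. Then $g\le\kappa^2(|Tu_n|+|T\tilde x_n|+|Tv_n|)$. Since $\delta_n$ is small, $\int|T\tilde x_n|\tilde h_n\ge1/(20\kappa^2)$, that is,
$$P(x_n,h_n)\le20\kappa^2\int|Tx_n|h_n.$$
If $e'$ is $e$ with the $n$-th sign changed, then $2|Tx_n|\le\kappa(|Tx_e|+|Tx_{e'}|)$. So $|Tx_n|\le\kappa\operatorname{Ave}_e|Tx_e|$, and summing in $n$ shows that the ratio of $\mathcal F_j$ is at most $20\kappa^3L$. This is a contradiction.

Suppose that $T$ is Lipschitz. On the cube $0\le\theta_m\le1$ consider the Lipschitz functions
$$\Lambda_n(\theta)=\int T\Big(\sum_m\theta_m\tilde x_m\Big)\tilde h_n.$$
We have $|\Lambda_n|\le L\delta_n$ on the face $\theta_n=0$, and $|\Lambda_n-\int g\tilde h_n|\le L\delta_n$ on the face $\theta_n=1$. Define a bilinear form $B$ on $\operatorname{span}(x_m)\times\operatorname{span}(h_n)$ by letting $B(\tilde x_m,\tilde h_n)$ be the mean of $\partial\Lambda_n/\partial\theta_m$ over the cube. Then $B(\tilde x_n,\tilde h_n)\ge\frac1{20}$. By Rademacher's theorem, $B(x,h)$ is the mean of a directional derivative, so $|B(x,h)|\le L\|x\|_{X_i}\|h\|_{Y_i'}$. Since
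$$\sum P(x_n,h_n)\le20\sum B(x_n,h_n)=20\operatorname{Ave}_eB(x_e,h_e),$$
the ratio of $\mathcal F_j$ is at most $20L$, again a contradiction. Q.E.D.

For the converse we need two more notions. A sequence $0<s_1<\dots<s_N$ is *sparse* for $f\ne0$ if
$$K(s_{n+1},f)\ge32\,K(s_n,f),\qquad\frac{K(s_{n+1},f)}{s_{n+1}}\le\frac1{32}\,\frac{K(s_n,f)}{s_n}\qquad(n<N).$$
Then $s_{n+1}\ge2^{10}s_n$. We put $s_n=0$ for $n<1$ and $s_n=\infty$ for $n>N$.

Nonnegative functions $x_1,\dots,x_N$ form a *chain of order $k$* over such a sequence if there are closed intervals $J_n\subset[0,\infty]$ such that:

- $s_n\in J_n$ and $x_n$ lives on $J_n$;
- no point belongs to more than $k$ of the $J_n$;
- $x_mx_n=0$ whenever $J_m\cap J_n=\emptyset$.

**Lemma 1.** *If $(\mathcal D)$ holds, there is a constant $C_1$ such that*
$$\sum_nP_{s_n}(x_n,h_n)\le C_1kl\,\|\max_nx_n\|_{X_i}\|\max_nh_n\|_{Y_i'},\qquad i=0,1,\tag{1.5}$$
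*for all chains $(x_n)$ in $\bar X$ and $(h_n)$ in $\bar Y^\dagger$, of orders $k$ and $l$, over the same sequence.*

*Proof.-* For each $n$, the union of the two intervals attached to $n$ is an interval containing $s_n$. No point lies in more than $k+l$ of these unions. Colouring them in the order of their left ends, we divide them into $k+l$ classes of disjoint intervals.

In each class, at most two intervals contain $0$ or $\infty$, and we estimate those terms by (1.4). Divide the rest into three subclasses by taking every third interval. In a subclass, each gap contains two points $s_m$, so $(\mathcal D)$ applies. The resulting constant is $(k+l)(3C+2)\le2kl(3C+2)$. Q.E.D.

The next lemma adapts the usual discretization of concave functions (**[6]**, **[10]**) to two functions at once.

**Lemma 2.** *Let $f\neq0$ and $0\le g\in Y_0\cap Y_1$ satisfy $(\mathcal M)$, and let $0\le h\in Y_0'+Y_1'$ be nonzero. There is a sequence, sparse for both $f$ and $h$, such that $\int gh\le800\sum_nP_{s_n}(f,h)$.*

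*Proof.-* Put $\varphi=K(\cdot,f)$, and choose $0<a<b<\infty$ such that $g$ lives on $[a,b]$. Let $\tau_1=a$. Given $\tau_n<b$, let $\tau_{n+1}$ be the first $t\in(\tau_n,b]$ with
$$\varphi(t)\ge2\varphi(\tau_n)\qquad\text{and}\qquad\varphi(t)/t\le\varphi(\tau_n)/(2\tau_n),$$
or $\tau_{n+1}=b$ if there is none. The process ends with some $\tau_M=b$.

By (1.3) there are sets $A_n$ with $\|g\chi_{A_n}\|_{Y_0}\le2\varphi(\tau_n)$ and $\tau_n\|g\chi_{A_n^c}\|_{Y_1}\le2\varphi(\tau_n)$. We may take $A_1$ empty and $A_M$ the whole space. Then $g\le\sum_{n<M}g_n$, where $g_n=g\chi_{A_{n+1}\setminus A_n}$.

By continuity, either $\varphi(\tau_{n+1})\le2\varphi(\tau_n)$ or $\varphi(\tau_n)/\tau_n\le2\varphi(\tau_{n+1})/\tau_{n+1}$. Accordingly, $\max(\|g_n\|_{Y_0},\tau\|g_n\|_{Y_1})\le4\varphi(\tau)$ for $\tau=\tau_n$ or for $\tau=\tau_{n+1}$. By (1.2),
$$\int gh\le8\sum_{n\le M}P_{\tau_n}(f,h).$$

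We now thin out $\tau_1,\dots,\tau_{M-1}$. Among the points where $K(\tau,h)/\tau$ lies in the same interval $[2^j,2^{j+1})$, keep only the last. Since $\varphi$ doubles at each step, the sum decreases by a factor of at most 4. Among the remaining points where $K(\tau,h)$ lies in the same dyadic interval, keep only the first. Since $\varphi(\tau)/\tau$ halves at each step, we lose at most another factor 4.

Taking every sixth point gives six sequences that are sparse for $f$ and $h$. The single point $\tau_M$ is a seventh. As $8(4\cdot4\cdot6+1)\le800$, one of them has the required property. Q.E.D.

We call $\bar X$ *tame* if there is a constant $C_0$ with the following property. For every nonzero $0\le f\in X_0+X_1$ and every sequence sparse for $f$, there are functions $0\le\xi_n\in X_0'\cap X_1'$ such that $\int f\xi_n\ge K(s_n,f)$ and
$$\Big\|\sum_n\lambda_n\xi_n\Big\|_{X_i'}\le C_0$$
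whenever $i\in\{0,1\}$ and the numbers $\lambda_n\ge0$ satisfy
$$\sum_n\lambda_nK(s_n,x_n)\le k\,\|\max_nx_n\|_{X_i}\quad\text{for all $k$ and all chains of order $k$.}\tag{$\mathcal T$}$$
If it is enough to assume $(\mathcal T)$ for the chains of a certain class, we call this a *test class*. Tameness concerns one couple at a time, and Proposition 3 will show that it holds very widely.

**Proposition 2.** *Let $\bar X$ and $\bar Y^\dagger$ be tame. If (1.5) holds for the chains of a test class of $\bar X$ and those of a test class of $\bar Y^\dagger$, then $(\bar X,\bar Y)$ has the positive Calderón property.*

*Proof.-* Let $C_0$ be a tameness constant for both couples. Suppose first that $(s_n)$ is sparse for $f\ge0$ and for $h\ge0$. Let $\xi_n$ and $\eta_n$ be the corresponding functions, and define the positive operator
$$Sx=\sum_n\frac1{s_n}\Big(\int x\xi_n\Big)\eta_n.$$
Then $\int(Sf)h\ge\sum P_{s_n}(f,h)$.

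Let $x\ge0$ with $\|x\|_{X_i}\le1$. Let $(h_n)$ be a test chain of order $l$ with $0<H=\|\max h_n\|_{Y_i'}<\infty$. By (1.5), the numbers $K(s_n,h_n)/(C_1lHs_n)$ satisfy $(\mathcal T)$. Thus
$$\sum_n\frac1{s_n}\Big(\int x\xi_n\Big)K(s_n,h_n)\le C_0C_1lH.$$
This says that the numbers $(C_0C_1s_n)^{-1}\int x\xi_n$ satisfy $(\mathcal T)$ for the space $Y_i'$ of the couple $\bar Y^\dagger$. Therefore $\|Sx\|_{Y_i}\le C_0^2C_1$.

Now let $f,g\ge0$ satisfy $(\mathcal M)$, with $f\neq0$, and put $L=800\,C_0^2C_1$. Fix a strictly positive $w\in Y_0'\cap Y_1'$, so that $Y_0+Y_1\subset L^1(w)$. Let $O$ be the set of all $Tf$, where $T$ is positive and linear with bound $L$. It is convex, and $0\le y'\le y\in O$ implies $y'\in O$.

We claim that $g$ lies in the closure of $O$ in $L^1(w)$. Otherwise, the Hahn–Banach theorem gives $h\in Y_0'\cap Y_1'$ with
$$\int gh>\sup_{y\in O}\int yh.$$
Replacing $h$ by $h^+$ does not change the supremum, so we may assume $h\ge0$. By monotone convergence, the inequality persists with $g$ replaced by some $0\le g'\le g$ in $Y_0\cap Y_1$. Lemma 2 and the first part of the proof give an operator $S$ with $\int g'h\le\int(800\,Sf)h$ and $800\,Sf\in O$. This contradiction proves the claim.

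So $T_kf\to g$ in $L^1(w)$ for some positive operators $T_k$ with bound $L$. Multiplying $T_k$ by the function $\min(1,g/T_kf)$, we may assume $T_kf\le g$. Order intervals of $L^1(w)$ are weakly compact. Hence, whenever $|x|$ is at most a multiple of $f$, the weak limit $Tx$ of $T_kx$ exists along a fixed free ultrafilter. The map $T$ is linear and positive, and $Tf=g$. It has bound $L$, since the unit balls of the $Y_i$ are convex and closed in $L^1(w)$.

Finally, put $Tx=\sup_mT(x\wedge mf)$ for $0\le x\in X_0+X_1$. This is additive, because
$$(x+z)\wedge mf\le x\wedge mf+z\wedge mf\le(x+z)\wedge2mf.$$
By the Fatou property it defines a positive linear extension with bound $L$. Q.E.D.

From now on, r.i. spaces are lattices with a rearrangement invariant norm on $I=(0,1)$ or $(0,\infty)$. On them, conditional expectations are contractions and dilation by 2 has norm at most 2. The fundamental function $\phi_X(u)=\|\chi_{(0,u)}\|_X$ is nondecreasing, $\phi_X(u)/u$ is nonincreasing, and $\phi_X(u)\phi_{X'}(u)=u$ (see **[5]**). For an r.i. couple put
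$$\rho(u)=\rho_{\bar X}(u)=\phi_{X_0}(u)/\phi_{X_1}(u).$$
Then $\rho_{\bar X^\dagger}=\rho_{\bar X}$ and $\rho(u)/\rho(v)\le\max(u/v,v/u)$.

An *$N$-function* is a strictly increasing convex function $F:[0,\infty)\to[0,\infty)$ such that $F(u)/u$ tends to $0$ at $0$ and to $\infty$ at $\infty$. The associate space of the Orlicz space $L^F$, with the Luxemburg norm, is the Orlicz space of the complementary $N$-function, with the Orlicz norm. The Orlicz norm lies between the Luxemburg norm and twice that norm.

**Proposition 3.** *The couple $\bar X$ is tame in each of the following cases:*

**(a)** *$X_0$ and $X_1$ satisfy an upper $p$-estimate for some $p>1$;*

**(b)** *one of the two spaces is $L^1$;*

**(c)** *both spaces are r.i., and either one of them is $L^\infty$, or $\rho(v)/\rho(u)\ge c(v/u)^\varepsilon$ for some $c,\varepsilon>0$ and all $u\le v$;*

**(d)** *both are Orlicz spaces of $N$-functions on $I$, with the Luxemburg or the Orlicz norm.*

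We use two simple lemmas.

**Lemma 3.** *Let $0\le a<s<b\le\infty$ and $0\le z\in X_0+X_1$. Suppose that $K(a,z)\le\frac14K(s,z)$ if $a>0$, and that $K(b,z)/b\le\frac14K(s,z)/s$ if $b<\infty$. Then some $0\le x\le z$ lives on $[a,b]$ and satisfies $K(s,x)\ge\frac12K(s,z)$.*

*Proof.-* Let $z=u+v$ be optimal at $b$, with $v=0$ if $b=\infty$. Let $u=w+x$ be optimal at $a$, with $w=0$ if $a=0$. Both $s\|v\|_{X_1}$ and $\|w\|_{X_0}$ are at most $\frac14K(s,z)$, which gives the lower bound for $K(s,x)$.

If $a>0$, optimality forces $K(a,x)=a\|x\|_{X_1}$. If $b<\infty$, it forces $K(b,u)=\|u\|_{X_0}$. Since $\|u\|_{X_0}\ge\frac34K(s,z)\ge3\|w\|_{X_0}$, we then get $K(b,x)\ge\frac23\|u\|_{X_0}\ge\frac23\|x\|_{X_0}$. Q.E.D.

**Lemma 4.** *If $(s_n)$ is sparse for $f\ge0$, there are sets $\Omega_n\subset\{f>0\}$ such that $\Omega_m\cap\Omega_n=\emptyset$ for $|m-n|\ge2$ and $K(s_n,f\chi_{\Omega_n})\ge\frac12K(s_n,f)$.*

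*Proof.-* Let $A_n$ be given by (1.3) at $s_n$, and let $A_{N+1}$ be the whole space. Put $\Omega_n=\{f>0\}\cap A_{n+1}\setminus\bigcup_{m<n}A_m$. Then
$$K(s_n,f\chi_{\Omega_n^c})\le s_n\|f\chi_{A_{n+1}^c}\|_{X_1}+\sum_{m<n}\|f\chi_{A_m}\|_{X_0}\le\Big(\frac2{32}+\frac2{31}\Big)K(s_n,f).\quad\text{Q.E.D.}$$

*Proof of Proposition 3.-* Tameness does not depend on the order of the two spaces, since $K(t,x;X_1,X_0)=tK(1/t,x;X_0,X_1)$.

Fix $f$ and $(s_n)$, and write $K_n=K(s_n,f)$. By Lemma 4 and (1.1) there are $\psi_n\ge0$, supported in $\Omega_n$, with
$$\|\psi_n\|_{s_n}\le1,\qquad\tfrac14K_n\le\int f\psi_n\le K_n.$$
In each case we first define the $\xi_n$. We then take $(\lambda_n)$ satisfying $(\mathcal T)$ and $x\ge0$ with $\|x\|_{X_i}\le1$, and we bound $\sum\lambda_n\int x\xi_n$.

**(a)** We may assume $p<\infty$. Let $q$ be the conjugate exponent. The associate spaces satisfy lower $q$-estimates **[12**, 1.f.5**]**. So there is a constant $M$, depending only on $\bar X$, such that $\sum_j\|\psi_n\chi_{B_j}\|_{s_n}^q\le M$ for disjoint sets $B_j$.

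Let $\mu_n$ be the probability measure with density proportional to $f\psi_n$. We use an exhaustion argument of Nikishin type (compare **[16]**). Take a maximal disjoint family of sets $B$ with $\|\psi_n\chi_B\|_{s_n}^q>2M\mu_n(B)$. It is countable, and its union has $\mu_n$-measure at most $\frac12$. Let $E_n$ be the rest of $\Omega_n$. For $B\subset E_n$, maximality and (1.1) give
$$\tfrac14K_n\,\mu_n(B)\le\int_Bf\psi_n\le K(s_n,f\chi_B)\,\min\big(1,(2M\mu_n(B))^{1/q}\big).\tag{1.6}$$
Put $\xi_n=8\psi_n\chi_{E_n}$, so that $\int f\xi_n\ge K_n$.

Fix $n$. For $k\ge1$, let $c_k$ be the largest $c\ge0$ such that $\mu_n(E_n\cap\{x\ge cf\})\ge2^{-k}$. Let $B_k$ be this set for $c=c_k$. Rearranging $x/f$ with respect to $\mu_n$, we get
$$\int x\xi_n\le8K_n\int_{E_n}\frac xf\,d\mu_n\le8\sum_{k\ge1}2^{-k}c_kK_n.$$
By (1.6), the function $z=c_kf\chi_{B_k}\le x\chi_{\Omega_n}$ satisfies
$$K(s_n,z)\ge2^{-k-2}c_kK_n,\qquad K(s_n,z)\ge\tfrac14(2M)^{-1/q}2^{-k/p}c_kK_n.$$
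Since $z\le c_kf$ and $32^{-k}\le2^{-k-4}$, the first estimate allows us to apply Lemma 3 with $a=s_{n-k}$, $s=s_n$, $b=s_{n+k}$. Call the resulting function $x_{n,k}$. The second estimate gives
$$\int x\xi_n\le64(2M)^{1/q}\sum_{k\ge1}2^{-k/q}K(s_n,x_{n,k}).$$
For fixed $k$, the $x_{n,k}$ form a chain of order $2k+1$ dominated by $x$. Hence
$$\sum_n\lambda_n\int x\xi_n\le64(2M)^{1/q}\sum_{k\ge1}(2k+1)2^{-k/q}<\infty.$$

**(b)** Let $X_0=L^1$. Call a set $H$ *$n$-small* if $\|\chi_H\|_{X_1'}\le2s_{n+1}$. Every set is $N$-small. For $n<N$, (1.1) gives
$$\|z\|_{L^1}\le2K(s_{n+1},z)\quad\text{if $z$ is supported in an $n$-small set.}\tag{1.7}$$
If $\psi\ge0$, $\|\psi\|_{s_n}\le1$ and $n<N$, the set $E=\{\psi\ge s_n/s_{n+1}\}$ satisfies
$$\|\chi_E\|_{X_1'}\le s_{n+1},\qquad\int_{E^c}|z|\psi\le\frac{s_n}{s_{n+1}}K(s_{n+1},z)\quad\text{for all }z.\tag{1.8}$$
Let $E_n$ be this set for $\psi_n$, and let $E_N$ be the whole space. Put $\xi_n=8\psi_n\chi_{E_n}$. Then $\int f\xi_n\ge8(\frac14-\frac1{32})K_n\ge K_n$.

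The numbers
$$\sigma_n=\sup\{K(s_n,x\chi_H):H\text{ is $n$-small}\}$$
are nondecreasing in $n$. The set $E_1\cup\dots\cup E_n$ is $n$-small and $\|\psi_1+\dots+\psi_n\|_{s_n}\le2$, so $\sum_{m\le n}\int x\xi_m\le16\sigma_n$. Put $\lambda_n^*=\max_{m\ge n}\lambda_m$ and $\lambda^*_{N+1}=0$. Summation by parts gives
$$\sum_n\lambda_n\int x\xi_n\le16\sum_n(\lambda_n^*-\lambda_{n+1}^*)\sigma_n.$$
For the nonzero terms on the right, $\lambda_n^*=\lambda_n$. Group them according to the dyadic interval containing $\sigma_n$. A group contributes at most $2\lambda_n\sigma_n$, where $n$ is its first index. Divide these first indices into ten classes by taking every tenth one. It suffices to bound $\sum_r\lambda_{n_r}\sigma_{n_r}$ for one class $n_1<n_2<\cdots$. Note that $\sigma_{n_r+1}\le2^{-8}\sigma_{n_{r+1}}$.

Choose $n_r$-small sets $H_r$ with $K(s_{n_r},x\chi_{H_r})\ge\frac12\sigma_{n_r}$. Let $z_r$ be the restriction of $x$ to $H_r\setminus\bigcup_{j<r}H_j$. For $j<r$, (1.7) gives
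$$\|x\chi_{H_j}\|_{L^1}\le2\sigma_{n_j+1}\le2\cdot2^{-8(r-j)}\sigma_{n_r}.$$
Hence $\frac14\sigma_{n_r}\le K(s_{n_r},z_r)\le\sigma_{n_r}$. For $r>1$, (1.8) gives
$$K(s_{n_{r-1}},z_r)\le\sigma_{n_{r-1}}+2^{-10}\sigma_{n_r}\le\tfrac1{16}\sigma_{n_r}.$$
If $b=s_{n_r+2}$ is finite, (1.7) gives
$$\frac{K(b,z_r)}b\le\frac{2K(s_{n_r+1},z_r)}b\le2^{-9}\,\frac{K(s_{n_r},z_r)}{s_{n_r}}.$$
Put $n_0=0$. Lemma 3 now provides disjoint functions $x_{n_r}\le z_r$, living on $[s_{n_{r-1}},s_{n_r+2}]$, with $K(s_{n_r},x_{n_r})\ge\sigma_{n_r}/8$. For the other indices take $x_n=0$ and $J_n=\{s_n\}$. This is a chain of order 3, so $\sum_r\lambda_{n_r}\sigma_{n_r}\le24$.

**(c)** As in **[11]**, we use *step functions*, meaning functions constant on each interval $D_j=[2^j,2^{j+1})\subset I$. Let $Q$ be the conditional expectation onto them. Let $S_t$ be the union of the $D_j$ with $\rho(2^j)\le t$, so that $S_0=\emptyset$ and $S_\infty=I$. There is $M\ge1$ such that, for step functions $z$,
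$$\|z\chi_{S_t}\|_{X_0}\le Mt\,\|z\chi_{S_t}\|_{X_1},\qquad t\,\|z\chi_{S_t^c}\|_{X_1}\le M\|z\chi_{S_t^c}\|_{X_0}.\tag{1.9}$$
If $X_1=L^\infty$, this holds with $M=2$, because $\|\chi_{S_t}\|_{X_0}\le2t$ and $\|\chi_{D_j}\|_{X_0}>t$ for $D_j\subset S_t^c$. By duality it also holds with $M=2$ if $X_0=L^1$; we shall need this in § 2. Under the growth condition on $\rho$, it follows from the triangle inequality, since
$$\sum_{\rho(2^j)\le t}\rho(2^j)\le Mt,\qquad\sum_{\rho(2^j)>t}\rho(2^j)^{-1}\le M/t.$$

Apply $Q$ to a decomposition of $z$ and restrict it to $S_t$ or to $S_t^c$. Then (1.9) shows that, for step functions,
$$K(Mt,z)=\|z\|_{X_0}\ \text{ if }z=z\chi_{S_t},\qquad K(t/M,z)=\frac tM\|z\|_{X_1}\ \text{ if }z=z\chi_{S_t^c}.\tag{1.10}$$

Choose a simple integrable function $0\le f_1\le f$ with $K(s_n,f_1)\ge K_n/2$ for all $n$. An invertible measure preserving transformation makes $f_1$ nonincreasing. It does not affect the norm of $\sum\lambda_n\xi_n$, so we may assume that $f_1$ is nonincreasing. The largest step function $f_2\le f_1$ satisfies $f_1(u)\le f_2(u/2)$, whence $K(s_n,f_2)\ge K_n/4$.

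Fix an integer $k$ with $32^k\ge16M$, and put $E_n=S_{s_{n+k}}\setminus S_{s_{n-k}}$. By (1.10),
$$K(s_n,f_2\chi_{E_n^c})\le2M\,32^{-k}K_n\le K_n/8.$$
So there is a step function $\xi_n\ge0$, supported in $E_n$, with $\|\xi_n\|_{s_n}\le16$ and $\int f_2\xi_n\ge K_n$.

The functions $x_n=\chi_{E_n}Qx$ live on $[s_{n-2k},s_{n+2k}]$, by (1.10). They form a chain of order $4k+1$, and $\int x\xi_n\le16K(s_n,x_n)$. Hence $\sum\lambda_n\int x\xi_n\le16(4k+1)$.

**(d)** Let $X_j=L^{F_j}$ and $\phi_j=\phi_{X_j}$. Then $1\le\phi_j(m)F_j^{-1}(1/m)\le2$ for $m\in I$. Put $\gamma_t(m)=\min(\phi_0(m),t\phi_1(m))$. Averaging over a set $A$ shows that $K(t,\chi_A)=\gamma_t(|A|)$. By convexity,
$$u\le F_j^{-1}(e/m)\Big(1+\frac{mF_j(u)}e\Big)\qquad(u\ge0,\ e,m>0).\tag{1.11}$$
Let $m(\cdot)$ be a measurable function from a set $E$ into $I$ with $\int_E1/m\le1$. Then (1.11), with $e=1$, gives $\int_E|z|\phi_j(m)/m\le4\|z\|_{X_j}$. Therefore
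$$\int_E|z|\,\frac{\gamma_t(m)}m\le4K(t,z)\qquad\text{for all $z$ and }t>0.\tag{1.12}$$

Fix $n$, and put $z=20f\chi_{\Omega_n}/K_n$ and $\Phi=\min(F_0(z),F_1(s_nz))$. If $\int\Phi\le2$, splitting $z$ according to which term is smaller gives $K(s_n,z)\le8$. But $K(s_n,z)\ge10$, so $\int\Phi>2$. Hence there is $E\subset\Omega_n$ with $\int_E\Phi=1$ on which $m=1/\Phi$ takes values in $I$. (If $I=(0,1)$, first discard the set $\{\Phi\le1\}$.)

On $E$ we have $z\gamma_{s_n}(m)\ge1$, so
$$\int_Ef\,\frac{\gamma_{s_n}(m)}m\ge\frac{K_n}{20}.$$
Where $\rho(m)<s_{n-2}$, we have $\gamma_{s_n}(m)=\gamma_{s_{n-2}}(m)$. Where $\rho(m)>s_{n+2}$, we have $\gamma_{s_n}(m)=(s_n/s_{n+2})\gamma_{s_{n+2}}(m)$. By (1.12), these two parts contribute at most $8\cdot32^{-2}K_n$ to the integral. Let $E_n$ be the rest of $E$, and put $\xi_n=40\chi_{E_n}\gamma_{s_n}(m)/m$. Then $\int f\xi_n\ge K_n$, and $\xi_n\in X_0'\cap X_1'$ by (1.12).

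Put $e_n=\int_{\Omega_n}F_i(x)$, so that $e_n\le1$ and $\sum e_n\le2$. If $e_n=0$, take $x_n=0$. Otherwise consider the finite number
$$d_n=\sup\{F_i^{-1}(e_n/u)\,\gamma_{s_n}(u):\ u\in I,\ s_{n-2}\le\rho(u)\le s_{n+2}\}.$$
By (1.11), $\int x\xi_n\le80d_n$. Choose $u_n$ giving at least half of this supremum, and put
$$x_n=F_i^{-1}(e_n/u_n)\,\chi_{(u_n/2,\,u_n)}.$$
Then $K(s_n,x_n)\ge d_n/4$. Also $\int F_i(\max x_n)\le\frac12\sum e_n\le1$, so $\|\max x_n\|_{X_i}\le2$.

On $[u_n/2,u_n]$ the function $\rho$ takes values in $J_n=[s_{n-2}/2,\,2s_{n+2}]$. Thus $x_n$ lives on $J_n$, and $x_mx_n=0$ when $J_m\cap J_n=\emptyset$. We have a chain of order 5, and $\sum\lambda_n\int x\xi_n\le320\cdot5\cdot2$. Q.E.D.

A lattice is superreflexive exactly when it satisfies an upper $p$-estimate with $p>1$ and a lower $q$-estimate with $q<\infty$ **[12**, § 1.f**]**. So case (a) applies to a superreflexive couple and to its dual couple. Lemma 1 and Propositions 1, 2 and 3 now give the main result.

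**Theorem 1.** *Let $X_0,X_1,Y_0,Y_1$ be superreflexive or, more generally, let each of the couples $\bar X$ and $\bar Y^\dagger$ fall under one of the cases (a)–(d). The following assertions about $(\bar X,\bar Y)$ are equivalent:*

**(i)** *it satisfies $(\mathcal D)$;*

**(ii)** *it has the linear Calderón property;*

**(iii)** *it has the quasilinear Calderón property;*

**(iv)** *it has the Lipschitz Calderón property;*

**(v)** *it has the positive Calderón property.*

**Remarks. i)** For $\bar X=\bar Y$, the theorem covers the following couples besides the superreflexive ones:

- $(X,L^\infty)$, where $X$ is r.i. or has a nontrivial upper estimate;
- $(L^1,X)$, where $X$ is r.i. or has a nontrivial lower estimate;
- r.i. couples satisfying the growth condition in (c), in particular those with separated Boyd indices;
- couples of Orlicz spaces of $N$-functions.

**ii)** In dual form, Cwikel's relative decomposability requires
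$$\sum\|x_n\|_{X_i}\|h_n\|_{Y_i'}\le C\Big\|\sum x_n\Big\|_{X_i}\Big\|\sum h_n\Big\|_{Y_i'}$$
for *all* disjoint families. It implies $(\mathcal D)$ by (1.4). For a couple of weighted $L^p$ spaces it is Hölder's inequality.

## § 2. Applications

Let $X^{(p)}$ denote the $p$-convexification of $X$, with norm $\||x|^p\|_X^{1/p}$. Avni and Cwikel **[3]** considered whether the Calderón property passes to $p$-convexifications, and proved that it does when positive operators are available. They also report that, for general lattices, a Calderón couple need not admit positive operators. In the superreflexive case Theorem 1 removes their extra hypothesis and gives the converse too.

**Proposition 4.** *Let $\bar X$ and $\bar Y$ be couples of superreflexive lattices, and let $1<p<\infty$. Then $(\bar X,\bar Y)$ has the Calderón property if and only if $(\bar X^{(p)},\bar Y^{(p)})$ has it.*

*Proof.-* The convexified lattices are superreflexive. By (1.3), $K(t,x;\bar X^{(p)})^p$ is equivalent to $K(t^p,|x|^p;\bar X)$.

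If $T$ is a positive operator between the original couples, then $x\mapsto(T|x|^p)^{1/p}$ is quasilinear between the convexified ones. If $T$ is a positive operator between the convexified couples, then $x\mapsto(T|x|^{1/p})^p$ is quasilinear between the original ones. Multiplying by the sign of $g$, we see that (v) for either pair implies (iii) for the other. Q.E.D.

We turn to the setting of **[4]**. Let $X$ and $Y$ be r.i. spaces. The quantity $K(\phi_X(u),f;X,L^\infty)$ is equivalent to $\|f^*\chi_{(0,u)}\|_X$. So, when $\phi_X$ and $\phi_Y$ are equivalent, $(\mathcal M)$ is the monotonicity condition of that paper, up to constants. We do not need this equivalence below.

Let $U_t$ be the union of the dyadic intervals $D_j$ with $\phi_X(2^j)\le t$. Define $V_t$ in the same way from $\phi_Y$.

**Theorem 2.** *Let $X$ and $Y$ be arbitrary r.i. spaces. The pair $((X,L^\infty),(Y,L^\infty))$ has the Calderón property if and only if there is a constant $C$ such that*
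$$\Big\|\sum_ny_n\Big\|_Y\le C\,\Big\|\sum_nx_n\Big\|_X\tag{2.1}$$
*whenever $t_{n+1}\ge2t_n>0$ and $(x_n)$, $(y_n)$ are finite sequences of nonnegative step functions with*
$$\operatorname{supp}x_n\subset U_{t_n}\setminus U_{t_{n-1}},\qquad\operatorname{supp}y_n\subset V_{t_{n+1}}\setminus V_{t_n},\qquad\|y_n\|_Y\le\|x_n\|_X<\infty.$$

*Proof.-* Part (c) of the proof of Proposition 3 applies, with $M=2$ and $k=1$, both to $(X,L^\infty)$ and to $\bar Y^\dagger=(L^1,Y')$. The sets $S_t$ are $U_t$ and $V_t$ respectively.

Assume the Calderón property, so that $(\mathcal D)$ holds. Let $h\ge0$ be a step function with $\|h\|_{Y'}\le1$, and let $h_n$ be its restriction to $V_{t_{n+1}}\setminus V_{t_n}$. By (1.10), $x_n$ and $h_n$ live on $[t_{n-1}/2,\,2t_{n+1}]$, and
$$\int y_nh\le\|x_n\|_X\|h_n\|_{Y'}\le4P_{t_n}(x_n,h_n).$$
Apply $(\mathcal D)$ to each residue class modulo 5 and take the supremum over $h$. This gives (2.1).

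Conversely, assume (2.1). By Proposition 2, it suffices to prove (1.5) for nonnegative step functions $x_n$ and $h_n$ supported in $U_{s_{n+1}}\setminus U_{s_{n-1}}$ and $V_{s_{n+1}}\setminus V_{s_{n-1}}$ respectively. For $i=1$ this follows from (1.4) and $\sum\|h_n\|_{L^1}\le2\|\max h_n\|_{L^1}$.

Let $i=0$, and assume that $x=\max x_n$ belongs to $X$. Discard the zero terms, and estimate the first and last of the others by (1.4). For the remaining $n$, the sets $U_{s_n}$ and $V_{s_n}$ are nonempty proper initial segments of $I$. By (1.2) there are step functions $y_n\ge0$, supported in $V_{s_{n+1}}\setminus V_{s_{n-1}}$, with
$$\max(\|y_n\|_Y,\ s_n\|y_n\|_\infty)\le K(s_n,x_n),\qquad P_{s_n}(x_n,h_n)\le2\int y_nh_n.$$
We must bound $\|\sum y_n\|_Y$ by a multiple of $\|x\|_X$.

For a step function $z\ge0$, let $\hat z$ be its least nonincreasing majorant. The distribution function of $\hat z$ is at most twice that of $z$. Hence $\|\hat z\|\le2\|z\|$ in every r.i. space.

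Let $D$ be the last dyadic interval in $U_{s_n}$, and let $D'$ be the first one outside $V_{s_n}$. Then $\phi_X(|D|)>s_n/2$ and $\phi_Y(|D'|)\le2s_n$. Put
$$x_n'=\hat x\,\chi_{U_{s_n}\setminus U_{s_{n-1}}},\qquad y_n'=y_n\chi_{V_{s_n}^c}+\|y_n\|_\infty\chi_{D'}.$$
Since $D\subset U_{s_n}\setminus U_{s_{n-1}}$,
$$K(s_n,x_n)\le\|x_n\chi_{U_{s_n}}\|_X+s_n\|x_n\chi_{U_{s_n}^c}\|_\infty\le3\|x_n'\|_X.$$
Also, $y_n'$ is supported in $V_{s_{n+1}}\setminus V_{s_n}$, and $\|y_n'\|_Y\le3K(s_n,x_n)\le9\|x_n'\|_X$. By (2.1), $y=\sum y_n'$ satisfies $\|y\|_Y\le18C\|x\|_X$. Finally, $y_n\le\hat y$ for every $n$, and at most two of the $y_n$ are nonzero at any point. So $\|\sum y_n\|_Y\le72C\|x\|_X$. Q.E.D.

**Remark.** For $X=Y$, Theorem 2 is a form of Kalton's theorem on stretchable spaces **[11**, Theorem 5.4**]**. If $1/\phi_Y\in Y$, the norm of a step function $y$ is equivalent to $\sup_j\|y\chi_{D_j}\|_Y$, so (2.1) holds for every $X$. This recovers the equivalence of interpolation and monotonicity in **[4**, Theorem 1**]** for Banach spaces. Quasi-Banach spaces, which are also allowed there, are not treated here.

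Our last application concerns the couples $\bar X=(L^{F_0},L^{F_1})$ and $\bar Y=(L^{G_0},L^{G_1})$ on $I$, with the Luxemburg norms. For $u,v\in I$, let $a(u,v)$ be the smaller and $b(u,v)$ the larger of the numbers
$$\rho_{\bar X}(u)=\frac{F_1^{-1}(1/u)}{F_0^{-1}(1/u)},\qquad\rho_{\bar Y}(v)=\frac{G_1^{-1}(1/v)}{G_0^{-1}(1/v)}.$$
Put also
$$\theta(u,v)=\min_{j=0,1}\frac{G_j^{-1}(1/v)}{F_j^{-1}(1/u)}.$$
The use of a bounded monotone function in the next statement is modelled on Kalton's criterion for $(L^F,L^\infty)$ **[11**, § 6**]**.

**Theorem 3.** *Let $F_0,F_1,G_0,G_1$ be arbitrary $N$-functions. The pair $(\bar X,\bar Y)$ has the Calderón property if and only if there are $c>0$ and a bounded nondecreasing function $w$ on $(0,\infty)$ such that*
$$v\,G_i\big(c\,\theta(u,v)\,\alpha\big)\le u\,F_i(\alpha)+w\big(b(u,v)\big)-w\big(\tfrac12a(u,v)\big)\tag{2.2}$$
*for $i=0,1$, all $u,v\in I$ and all $\alpha\ge0$ with $uF_i(\alpha)\le1$.*

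*Proof.-* Let $|A|=u$ and $|B|=v$. Then
$$K(s,\chi_A)=\min\big(\phi_{X_0}(u),s\phi_{X_1}(u)\big),\qquad\frac{K(s,\chi_B;\bar Y^\dagger)}s=\frac v{\max\big(\phi_{Y_0}(v),s\phi_{Y_1}(v)\big)}.$$
So both functions live on $[a(u,v),b(u,v)]$. Moreover $P(\chi_A,\chi_B)=v\,\theta(u,v)$, the supremum being attained at $s=\rho_{\bar Y}(v)$.

Call a finite sequence $(u_n,v_n)$ *separated* if $2b(u_n,v_n)\le a(u_{n+1},v_{n+1})$, and write $\theta_n=\theta(u_n,v_n)$. Part (d) of the proof of Proposition 3 gives a test class for each of $\bar X$ and $\bar Y^\dagger$. It consists of the chains whose nonzero terms are multiples of functions $\chi_{A_n}$ with $\rho(|A_n|)\in J_n$.

By Propositions 1 and 2 and the proof of Lemma 1, the Calderón property is therefore equivalent to $(\mathcal D)$ for the disjoint families $x_n=\alpha_n\chi_{A_n}$, $h_n=\beta_n\chi_{B_n}$ with $\alpha_n,\beta_n\ge0$ and $(|A_n|,|B_n|)$ separated. Taking the supremum over $(\beta_n)$, this becomes
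$$\Big\|\sum\theta_n\alpha_n\chi_{B_n}\Big\|_{Y_i}\le C\,\Big\|\sum\alpha_n\chi_{A_n}\Big\|_{X_i}.$$
Equivalently, for some $c>0$,
$$\sum u_nF_i(\alpha_n)\le1\quad\Longrightarrow\quad\sum v_nG_i(c\,\theta_n\alpha_n)\le1\tag{2.3}$$
for $i=0,1$ and all separated sequences with $\sum u_n\le|I|$ and $\sum v_n\le|I|$.

The last restriction can be removed by dividing $c$ by 3. Indeed, in a separated sequence any two of the $u_n$ differ by a factor of at least 2, and so do any two of the $v_n$. The restriction therefore holds after we delete the indices of the largest $u_n$ and the largest $v_n$. Each deleted term can be estimated on its own.

It remains to compare (2.2) with (2.3). If (2.2) holds, summing it over a separated sequence with $\sum u_nF_i(\alpha_n)\le1$ gives
$$\sum v_nG_i(c\,\theta_n\alpha_n)\le1+\sup w-\inf w.$$
By convexity, (2.3) follows with a smaller $c$.

Conversely, assume (2.3). Take a separated sequence and numbers $\alpha_n\ge0$ with $e_n:=u_nF_i(\alpha_n)\le1$. Put $d_n=v_nG_i(c\,\theta_n\alpha_n/4)$. We claim that
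$$\sum(d_n-e_n)\le\tfrac14.$$
We may assume $d_n>e_n$ for all $n$. If $\sum e_n>1$, some subfamily has $\frac12\le\sum e_n\le1$. For that subfamily, (2.3) and convexity give $\sum d_n\le\frac14$, which is impossible. Thus $\sum e_n\le1$, and the claim follows from (2.3).

Let $w_i(t)$ be the supremum of $\sum(d_n-e_n)$ over all such data with $b(u_n,v_n)\le t$ for every $n$, the empty sequence included. Then $w_i$ is nondecreasing and $0\le w_i\le\frac14$. Appending one term $(u,v,\alpha)$ gives
$$w_i\big(b(u,v)\big)\ge w_i\big(\tfrac12a(u,v)\big)+v\,G_i\big(c\,\theta(u,v)\alpha/4\big)-uF_i(\alpha).$$
So (2.2) holds with the constant $c/4$ and $w=w_0+w_1$. Q.E.D.

**Remark.** Taking $G_j=F_j$ gives the criterion for $(L^{F_0},L^{F_1})$ to be a Calderón couple. On $(0,1)$, every Orlicz space other than $L^1$ and $L^\infty$ is generated by an $N$-function. The r.i. couples containing $L^1$ or $L^\infty$ are covered by Theorem 1. Thus all Calderón couples of Orlicz spaces on $(0,1)$ are characterized.

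## References

**[1]** S. V. Astashkin, L. Maligranda and K. E. Tikhomirov, *New examples of $K$-monotone weighted Banach couples*. Studia Math. **218** (2013), 55–88.

**[2]** S. V. Astashkin and P. G. Nilsson, *S-decomposable Banach lattices, optimal sequence spaces and interpolation*. arXiv:2308.00112.

**[3]** E. Avni and M. Cwikel, *Calderón couples of $p$-convexified Banach lattices*. arXiv:1107.3238.

**[4]** J. Bastero and F. J. Ruiz, *Interpolation of operators when the extreme spaces are $L^\infty$*. Studia Math. **104** (1993), 133–150.

**[5]** C. Bennett and R. Sharpley, Interpolation of Operators. Academic Press, 1988.

**[6]** Yu. A. Brudnyĭ and N. Ya. Krugljak, Interpolation Functors and Interpolation Spaces I. North-Holland, 1991.

**[7]** A. P. Calderón, *Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz*. Studia Math. **26** (1966), 273–299.

**[8]** M. Cwikel, *$K$-divisibility of the $K$-functional and Calderón couples*. Ark. Mat. **22** (1984), 39–62.

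**[9]** M. Cwikel, P. G. Nilsson and G. Schechtman, *Interpolation of weighted Banach lattices. A characterization of relatively decomposable Banach lattices*. Mem. Amer. Math. Soc. **165** (2003), no. 787.

**[10]** S. Janson, *Minimal and maximal methods of interpolation*. J. Funct. Anal. **44** (1981), 50–73.

**[11]** N. J. Kalton, *Calderón couples of rearrangement invariant spaces*. Studia Math. **106** (1993), 233–277.

**[12]** J. Lindenstrauss and L. Tzafriri, Classical Banach Spaces II. Springer, 1979.

**[13]** G. G. Lorentz and T. Shimogaki, *Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$*. Trans. Amer. Math. Soc. **159** (1971), 207–221.

**[14]** B. S. Mityagin, *An interpolation theorem for modular spaces*. Mat. Sb. **66** (1965), 473–482.

**[15]** V. I. Ovchinnikov, *On estimates of interpolation orbits*. Mat. Sb. **115** (1981), 642–652.

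**[16]** G. Pisier, *Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations*. Math. Ann. **276** (1986), 105–136.

**[17]** G. Sparr, *Interpolation of weighted $L_p$-spaces*. Studia Math. **62** (1978), 229–271.
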